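\documentclass[12pt,a4paper]{iopart}
\usepackage{amssymb}
\usepackage{amsfonts}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\I{{\cal I}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\L{{\cal L}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\td{{\rm cap}}

\begin{document}

\title[The Gelfond--Selberg constants]{Block Hankel determinants and the
Gelfond--Selberg constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_s$ be the infimum of the exponential types of the transcendental
entire functions whose derivatives of order less than $s$ take integer values
at the nonnegative integers. The estimation of $\theta_s$, begun by Gelfond in
1929, is the problem for which Selberg devised his integral. We show that
$\theta_s=\gamma s+O(\log s)$, where $\gamma=0.843\ldots$ is Pisot's constant.
For every $s$, the type $\gamma s$ is found to be an exact threshold. Above it
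there is a continuum of such functions. Below it there are only countably
many, and each satisfies a linear difference equation. The proofs rest on the
representation of block Hankel determinants by multiple integrals of
alternants.
\end{abstract}

\parindent0mm

\section{Introduction}

It has been known since the work of P\'olya and Hardy \cite{Po1,Ha} that no
transcendental entire function with integer values at $0,1,2,\ldots$ grows
more slowly than $2^z$. In 1929, Gelfond \cite{Ge} considered what happens
when some derivatives are required to be integral as well. Let $\I_s$ be the
set of entire functions such that
\begin{equation}
f^{(\sigma)}(n)\in\Z \qquad (0\le\sigma<s,\ n=0,1,2,\ldots),
\end{equation}
let $\tau(f)=\limsup_{r\to\infty}r^{-1}\log\max_{|z|=r}|f(z)|$ be the
exponential type, and set
\begin{equation}
\theta_s=\inf\{\tau(f)\,:\,f\in\I_s,\ f\mbox{ is not a polynomial}\}\,.
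\end{equation}
Thus $\theta_1=\log2$. Gelfond's theorem is the inequality
\begin{equation}\label{gelfond}
\theta_s\ge s\log\left(1+e^{(1-s)/s}\right),
\end{equation}
whose right-hand side is about $0.313\,s$ for large $s$.

Selberg \cite{Se} raised this to about $0.317\,s$ in 1941, in the paper where
his integral first appears (see \cite{FW} for the history). Sixty years later,
Bundschuh and Zudilin \cite{BZ} reached about $0.328\,s$, and gave the upper
bound $\theta_s\le\pi s/3$. Welter \cite{We} improved the lower bounds again
by methods of transcendental number theory. To our knowledge, the lower and
upper bounds have remained a constant factor apart, and the existence of
$\lim\theta_s/s$ has been open.

In this article, we shall determine this limit. Let $\gamma=0.843\ldots$ be
the radius for which the image of the disc $|w|\le\gamma$ by the exponential
has transfinite diameter $1$. This number was introduced by Pisot \cite{Pi},
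who proved that the functions of $\I_1$ of type less than $\gamma$ are
exponential polynomials. The following statements hold for every $s\ge1$.
\begin{enumerate}
\item[(A)] For each $\theta>\gamma s$, the set $\I_s$ contains a continuum of
functions of type at most $\theta$.
\item[(B)] Each $f\in\I_s$ of type less than $\gamma s$ satisfies a nontrivial
equation $\sum_kp_k(z)f(z+k)=0$ with $p_k\in\Z[z]$. These functions form a
countable set.
\item[(C)] With an absolute constant $C$,
\begin{equation}\label{main}
\gamma s-C\log(2s)\le\theta_s\le\gamma s\,.
\end{equation}
\end{enumerate}
In particular, $\theta_s/s\to\gamma$. We do not obtain the exact value of
$\theta_s$ for a fixed $s\ge2$.

Our integral formula parallels the principle used by Luque and Thibon \cite{LT} to
evaluate Hankel hyperdeterminants: an alternating sum of products of moments
is an integral of Selberg type, whose integrand is a product of alternants. We
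need only ordinary determinants, but with moments carrying two indices.
The alternant then no longer factorizes, and the main point is that it still
has the size of a Vandermonde determinant, in the variables $e^{w/s}$.

Several ideas are borrowed. The estimation of Hankel determinants by a
transfinite diameter is due to P\'olya \cite{Po2}. Forcing a functional
equation by means of a small integral determinant is Laurent's method
\cite{La}; as far as we recall, it is also the method of \cite{We}. Perelli
and Zannier \cite{PZ} obtained recurrences with polynomial coefficients in a
related problem on congruences. For that problem, Delaygue \cite{De} used the
recurrence to continue a generating function analytically, and so to lower a
transfinite diameter. Section \ref{constants} contains a step of the same
kind.

\section{Moments and determinants}

Let us fix $s\ge1$ and write each integer $m\ge0$ as $m=sn_m+\sigma_m$, with
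$0\le\sigma_m<s$. We set
\begin{equation}
c_m(g)=g^{(\sigma_m)}(n_m)\,,\qquad e_m(w)=w^{\sigma_m}e^{n_mw}\,.
\end{equation}
Then $g\in\I_s$ means that all the $c_m(g)$ are integers. The set $\I_s$ is a
ring containing $\Z[z]$, and is stable under the shift $z\mapsto z+1$.

A function of type less than $s$ is determined by its $c_m$. Indeed, suppose
that $g\ne0$ satisfies $|g(z)|=O(e^{R|z|})$ and that all the $c_m(g)$ vanish.
Jensen's formula gives $s\sum_{1\le n\le x}\log(x/n)\le Rx+O(\log x)$. The
left-hand side is $sx+O(\log x)$, so that $R\ge s$.

The $c_m(g)$ are moments. For a compact set $S\subset\C$, let $\|g\|_S$ be the
infimum of the total variations of the complex measures $\mu$ on $S$ such that
\begin{equation}\label{carried}
g(z)=\int_Se^{zw}\,d\mu(w)\,.
\end{equation}
For such a measure, $c_m(g)=\int e_m\,d\mu$. We write $D_r$ for the closed
disc $|w|\le r$. The Borel transform $\hat f(w)=\sum_kf^{(k)}(0)w^{-k-1}$ is
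holomorphic for $|w|>\tau(f)$, and \cite{Bo}
\begin{equation}\label{borel}
f(z)={1\over2\pi i}\oint_{|w|=\theta}e^{zw}\hat f(w)\,dw
\qquad(\theta>\tau(f))\,.
\end{equation}
Hence $\|f\|_{D_\theta}$ is finite for $\theta>\tau(f)$.

If $g_1,\ldots,g_N$ are represented by measures $\mu_1,\ldots,\mu_N$,
expansion of the determinant gives
\begin{equation}\label{heine}
\det\left(c_{m_i}(g_j)\right)=
\int_{S^N}\det\left(e_{m_i}(w_j)\right)d\mu_1(w_1)\cdots d\mu_N(w_N)\,.
\end{equation}
For example, take $s=1$, $m_i=i-1$ and $g_j(z)=f(z+j-1)$, where $f$ is
represented by $\mu$. Symmetrizing the integrand, we find
\begin{equation}
\det\left(f(i+j)\right)_0^{N-1}={1\over N!}\int
\Delta(e^{w_1},\ldots,e^{w_N})^2\,d\mu(w_1)\cdots d\mu(w_N)\,,
\end{equation}
where $\Delta$ is the Vandermonde determinant. This is Heine's formula, the
first member of the family of integrals of $\Delta^{2k}$ studied in \cite{LT}.
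For $f(z)=2^z$, the measure is a point mass and the determinant vanishes for
$N\ge2$, which expresses the equation $f(z+1)=2f(z)$.

\section{Exponential alternants}\label{alternants}

To estimate the alternant in (\ref{heine}), we may subtract from each $e_m$ a
linear combination of its predecessors. We are therefore led to study
\begin{equation}
d_m(S)=\min_{x_0,\ldots,x_{m-1}\in\C}\ \max_{w\in S}
\Bigl|e_m(w)-\sum_{i<m}x_ie_i(w)\Bigr|\,.
\end{equation}

\subsection{Pisot's constant}

Recall that the transfinite diameter of an infinite compact set $E$ is
\begin{equation}\label{fekete}
\td(E)=\lim_{N\to\infty}\ \max_{E^N}|\Delta|^{2/N(N-1)}
=\lim_{m\to\infty}t_m(E)^{1/m},
\end{equation}
where $t_m(E)$ is the least maximum modulus on $E$ of a monic polynomial of
degree $m$. It is also the logarithmic capacity \cite{Ra}. We set
\begin{equation}
\kappa(r)=\td(\exp D_r)\,,\qquad \kappa_s(S)=\td(\exp(S/s))\,.
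\end{equation}

For $w\in D_1^N$, the function
$\lambda\mapsto\lambda^{-N(N-1)/2}\Delta(e^{\lambda w_1},\ldots,e^{\lambda
w_N})$ is entire, with value $\Delta(w)$ at the origin. We apply the maximum
principle and the three circles theorem on $|\lambda|=r$, and take the maximum
over $w$. This shows that $\log(\kappa(r)/r)$ is a nondecreasing convex
function of $\log r$. It is nonnegative, since $|\Delta(w)|\ge1$ when the
$w_j$ are the $N$th roots of unity. Also, $\kappa(r)\le e^r-1$, as is seen
from the polynomials $(X-1)^m$. There is therefore a unique $\gamma$ such that
$\kappa(\gamma)=1$, and
\begin{equation}\label{kappa}
\log2\le\gamma\le1\,,\qquad \kappa(r)\le r/\gamma\ \ (r\le\gamma)\,,\qquad
\kappa(r)>1\ \ (r>\gamma)\,.
\end{equation}
The numerical value of $\gamma$ will not be needed.

\subsection{Combs}

We call {\it comb of radius} $R>0$ a compact set $S\subset D_R$ which contains
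$[-R,R]$ and, with each of its points, the vertical segment joining this point
to the real axis. The disc $D_R$ is a comb.

On a comb, one can divide by a linear factor at a bounded cost. Let $g$ be
given by (\ref{carried}), and suppose that $g(a)=0$ for a real number $a>-1$.
As $\int e^{aw}d\mu=0$, we have
\begin{equation}
{g(z)\over z-a}=\int_Sd\mu(w)\int_R^we^{a(w-t)}e^{zt}\,dt\,.
\end{equation}
We take the inner path along the real axis, and then vertically. It lies in
$S$ and has length at most $3R$. On it, $0\le\Re(t-w)\le2R$, so that
$|e^{a(w-t)}|\le e^{2R}$. Hence
\begin{equation}\label{division}
\left\|{g\over z-a}\right\|_S\le\ell\,\|g\|_S\,,\qquad
\ell=\max(1,3Re^{2R})\,.
\end{equation}
The constant $\ell$ does not depend on $a$.

\subsection{Equally spaced nodes}

Let $S$ be a comb of radius $R$, and fix $m\ge1$. We shall compare the
multiple nodes $n_0,\ldots,n_m$ with the simple nodes
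\begin{equation}
b_i=(i-\sigma_m)/s\qquad(0\le i\le m)\,.
\end{equation}
All these nodes belong to $s^{-1}\Z$ and exceed $-1$. Moreover,
$|n_i-b_i|<1$ and $b_m=n_m$. Set
\begin{equation}
A(z)=\prod_{i<m}(z-n_i)\,,\qquad B(z)=\prod_{i<m}(z-b_i)\,.
\end{equation}
The conditions $c_0(g)=\cdots=c_{m-1}(g)=0$ mean that $g=Au$ with $u$ entire.
By the Hahn--Banach theorem and the Riesz representation theorem,
\begin{equation}\label{dual}
d_m(S)=\max\{|c_m(Au)|\,:\,\|Au\|_S\le1\}\,.
\end{equation}
In the same way,
\begin{equation}
d'_m(S):=\max\{|(Bu)(b_m)|\,:\,\|Bu\|_S\le1\}
\end{equation}
is the uniform distance on $S$ from $e^{b_mw}$ to the span of the $e^{b_iw}$
with $i<m$. Now $e^{b_iw}=e^{b_0w}(e^{w/s})^i$ and $|b_0|<1$. Thus $d'_m(S)$
differs from $t_m(\exp(S/s))$ by a factor between $e^{-R}$ and $e^R$, and
\begin{equation}\label{dprime}
\lim_{m\to\infty}d'_m(S)^{1/m}=\kappa_s(S)\,.
\end{equation}

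The two extremal problems involve the same linear form $u(n_m)$. Precisely,
\begin{equation}\label{lambda}
c_m(Au)=\lambda_m\,(Bu)(b_m)\,,\qquad
\lambda_m={\sigma_m!\,(n_m!)^s\,s^m\over m!}\,,
\end{equation}
and $\lambda_m^{1/m}\to1$ by Stirling's formula.

It remains to compare the norms. Let $z$ be on a circle of radius $1/2s$
centred at a point of $s^{-1}\Z$. The $k$th nearest point of $s^{-1}\Z$ is at
distance at least $\max(1,k-1)/2s\ge k/4s$ from $z$. No node is repeated more
than $s$ times, so that
\begin{equation}
\left|{B(z)\over A(z)}\right|\le\prod_{i<m}\left(1+{1\over|z-n_i|}\right)
\le\exp\left(4s^2\sum_{k=1}^m{1\over k}\right)\le(em)^{4s^2}.
\end{equation}
The same bound holds for $A/B$. The partial fraction expansion of $B/A$
consists of the constant $1$ and of at most $m$ terms $r_{aj}(z-a)^{-j}$,
where $j\le s$ and $(z-a)^j$ divides $A$. Cauchy's formula on the above
circles gives $|r_{aj}|\le(em)^{4s^2}$. Multiplying this expansion by $Au$,
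and applying (\ref{division}) to each term $j$ times, we get
\begin{equation}
\|Bu\|_S\le K_m\|Au\|_S\,,\qquad K_m=1+m(em)^{4s^2}\ell^s.
\end{equation}
The same argument gives $\|Au\|_S\le K_m\|Bu\|_S$.

Consequently, $d_m(S)/\lambda_md'_m(S)$ lies between $1/K_m$ and $K_m$. Since
$K_m^{1/m}\to1$, we obtain from (\ref{dprime}), for every comb,
\begin{equation}\label{limit}
\lim_{m\to\infty}d_m(S)^{1/m}=\kappa_s(S)\,.
\end{equation}

\subsection{Families of integral functions}

Let now $S$ be a comb of radius less than $s$, such that $\kappa_s(S)<1$. Let
$g_1,\ldots,g_N\in\I_s$ be linearly independent over $\Q$, with finite norms
$\|g_j\|_S$. Their linear combinations have type less than $s$, and are
determined by their $c_m$. The infinite integer matrix $(c_m(g_j))$ therefore
has rank $N$.

Let $m_1<\cdots<m_N$ be the indices of the rows which are not linear
combinations of earlier rows. The determinant (\ref{heine}) is then a nonzero
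integer. Every row of index less than $m_i$ is a combination of the rows
$m_1,\ldots,m_{i-1}$. So the integral is unchanged if we replace each
$e_{m_i}$ by the combination realizing $d_{m_i}(S)$. This yields
\begin{equation}
1\le N!\,\prod_{i=1}^Nd_{m_i}(S)\prod_{j=1}^N\|g_j\|_S\,.
\end{equation}
For $\kappa_s(S)<\rho<1$, formula (\ref{limit}) gives $d_m(S)\le C_0\rho^m$,
with $C_0$ independent of $m$. As $m_i\ge i-1$, the first product is at most
$C_0^N\rho^{N(N-1)/2}$. Hence, for any sequence of such families with
$N\to\infty$, the integer $s$ and the comb $S$ being fixed,
\begin{equation}\label{basic}
\liminf\ {2\over N^2}\sum_{j=1}^N\log\|g_j\|_S\ \ge\
\log{1\over\kappa_s(S)}\,.
\end{equation}

\section{The threshold $\gamma s$}

\subsection{Above the threshold}

Let $\theta>\gamma s$ and $d_m=d_m(D_\theta)$. These numbers are positive,
since the $e_m$ are linearly independent. By (\ref{kappa}) and (\ref{limit}),
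the series $\sum1/d_m$ converges. Formula (\ref{dual}), which also holds for
$m=0$ with $A=1$, provides entire functions $g_m$ such that
\begin{equation}
c_i(g_m)=0\ \ (i<m)\,,\qquad c_m(g_m)=1\,,\qquad
|g_m(z)|\le e^{\theta|z|}/d_m\,.
\end{equation}
Replacing $g_m(z)$ by $(g_m(z)+\overline{g_m(\bar z)})/2$, we may assume that
they are real on the real axis.

For any real numbers $x_m\in[0,2)$, the series $f=\sum x_mg_m$ defines an
entire function of type at most $\theta$, and
\begin{equation}
c_m(f)=x_m+\sum_{i<m}x_ic_m(g_i)\,.
\end{equation}
Once $x_0,\ldots,x_{m-1}$ are chosen, exactly two values of $x_m$ make
$c_m(f)$ an integer. Different choices give different functions. This proves
(A). The polynomials of $\I_s$ have rational coefficients and are countable in
number, so that we also have $\theta_s\le\gamma s$.

\subsection{Below the threshold}

Let $f\in\I_s$ and $\tau(f)<\theta<\gamma s$. We take $S=D_\theta$, so that
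$\kappa_s(S)<1$, and consider the $N=LK$ functions
\begin{equation}\label{block}
(z+k)^lf(z+k)\qquad(0\le l<L,\ 0\le k<K)\,.
\end{equation}
They belong to $\I_s$, and their moments form a block Hankel matrix. A shift
by $k$ multiplies the measure in (\ref{carried}) by $e^{kw}$. The norm of
(\ref{block}) is thus at most $e^{\theta k}\|z^lf\|_S$.

For fixed $L$ and $K\to\infty$, the sum of the logarithms of the norms is at
most $\theta N^2/2L+O(N)$. If $\theta/L<\log(1/\kappa_s(S))$, this is
incompatible with (\ref{basic}). The functions (\ref{block}) are then linearly
dependent over $\Q$ for $K$ large, which gives an equation
\begin{equation}\label{difference}
\sum_{k=0}^{\nu}p_k(z)f(z+k)=0\,,\qquad p_k\in\Z[z]\,,\quad p_\nu\ne0\,.
\end{equation}

Whenever $p_\nu(n)\ne0$, this equation determines the derivatives of order
less than $s$ at $n+\nu$ from those at $n,\ldots,n+\nu-1$. Hence $f$ is
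determined by (\ref{difference}) and by finitely many of the integers
$c_m(f)$. This proves (B).

The example of $2^z$ shows that the solutions need not be polynomials. To
exclude them, we shall have to use the derivatives a second time.

\section{The constants $\theta_s$}\label{constants}

Let $J$ be an integer with $1\le J\le s$. We put
\begin{equation}
s'=s-J+1\,,\qquad\theta=\gamma s'-3\,,
\end{equation}
and suppose throughout this section that $\I_s$ contains a transcendental
function of type less than $\theta$. Our aim is to show that $J=O(\log 2s)$.

\subsection{Shifts and derivatives}

For $f\in\I_s$ of type less than $\theta$, let $\M(f)$ be the $\Q(z)$-vector
space of meromorphic functions spanned by the $f(z+k)$, $k\ge0$. It is finite
dimensional by (B). Among the transcendental functions of $\I_s$ of type less
than $\theta$, we choose $f$ so that $\nu=\dim\M(f)$ is minimal, and write
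$\M=\M(f)$. The functions $f(z),\ldots,f(z+\nu-1)$ form a basis of $\M$, and
$f$ satisfies an equation (\ref{difference}) of order $\nu\ge1$.

Let $\M_j$ be the $\Q(z)$-span of the derivatives of order at most $j$ of the
elements of $\M$, with $\M_{-1}=0$. It is spanned by the functions
\begin{equation}\label{generators}
f^{(a)}(z+k)\qquad(0\le a\le j,\ 0\le k<\nu)\,.
\end{equation}
By Leibniz's rule, $g\mapsto g^{(j)}$ induces a $\Q(z)$-linear map from $\M$
onto $\M_j/\M_{j-1}$. Its kernel $\N_j$ is stable under the shift, and
$\N_0=0$.

Let us first show that $\N_j\ne\M$ for $1\le j<J$. Otherwise, $\M_{j-1}$ is
stable under differentiation. Let $\L$ be the $\Z[z]$-module generated by the
$f^{(a)}(z+k)$ with $a<j$ and $k<\nu$. Its elements take integer values at the
nonnegative integers. There is a nonzero $p\in\Z[z]$ such that $pG'\in\L$ for
all $G\in\L$. The identity
\begin{equation}
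(p^aG)'=p^{a-1}(ap'G+pG')
\end{equation}
then shows that $(p^Tf)^{(\sigma)}\in p^{T-\sigma}\L$ for $\sigma\le T$. So
$p^Tf\in\I_T$ for every $T$, while $\tau(p^Tf)=\tau(f)$. The bound
(\ref{gelfond}) tends to infinity, so that $p^Tf$ is a polynomial for large
$T$. The entire function $f$ is then a polynomial, which is a contradiction.

Let now $g\in\N_j$, with $j<J$. For a suitable nonzero $q\in\Z[z]$, the
function $qg$ is a $\Z[z]$-combination of shifts of $f$. It belongs to $\I_s$
and has type less than $\theta$. Moreover, $\M(qg)\subset\N_j$ has dimension
less than $\nu$. By the choice of $f$, the function $qg$ is a polynomial, and
$g\in\Q(z)$. Thus $\dim\N_j\le\min(1,\nu-1)\le\nu/2$, and
\begin{equation}\label{dimension}
H:=\dim\M_{J-1}\ge J\nu/2\,.
\end{equation}
We fix a basis $F_1,\ldots,F_H$ of $\M_{J-1}$ extracted from
(\ref{generators}). As $a\le J-1$, all the $F_i$ belong to $\I_{s'}$.

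\subsection{Singularities of the Borel transform}

Let us collect the powers of $z$ in (\ref{difference}), by writing
\begin{equation}
\sum_{k=0}^\nu p_k(z)X^k=\sum_{l=0}^dz^l\chi_l(X)\,,\qquad\chi_d\ne0\,,
\quad\deg\chi_l\le\nu\,.
\end{equation}
Substituting (\ref{borel}) and integrating by parts, we see that
\begin{equation}\label{ode}
\Phi(w)=\sum_{l=0}^d\left(-{d\over dw}\right)^l
\left(\chi_l(e^w)\hat f(w)\right)
\end{equation}
satisfies $\oint e^{zw}\Phi(w)\,dw=0$ for all $z$. Its Laurent series has no
negative powers, and $\Phi$ extends to an entire function. So (\ref{ode}) is a
linear differential equation for $\hat f$, with entire coefficients and
leading coefficient $\pm\chi_d(e^w)$. The zeros of this coefficient lie on at
most $\nu$ vertical lines, say $\Re w\in\Xi$. Set
\begin{equation}
K=\{w\in D_\theta\,:\,\Im w=0\ \mbox{ or }\ \Re w\in\Xi\}\,.
\end{equation}

The components of $\{|w|<\theta\}\setminus K$ are convex, and contain no zero
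of $\chi_d(e^w)$. Each meets the annulus $\tau(f)<|w|<\theta$ in a nonempty
connected set, namely the region between two graphs over an interval.
Equation (\ref{ode}) therefore continues $\hat f$ to a holomorphic function on
$\C\setminus K$. The circle in (\ref{borel}) can now be replaced by a cycle
surrounding $K$ within distance $1$. Multiplying the resulting measure by
$w^ae^{kw}$, we find that all the norms $\|F_i\|_{K+D_1}$ are finite.

We shall work on the comb of radius $\theta+2$
\begin{equation}\label{comb}
S=\{w\in D_{\theta+2}\,:\,|\Im w|\le2\ \mbox{ or }\
{\rm dist}(\Re w,\Xi)\le2\}\,,
\end{equation}
which contains $K+D_2$. Having only $\nu$ teeth, it cannot fill the disc too
well. It is shown in the appendix that, with an absolute constant $c>0$,
\begin{equation}\label{gain}
\log{1\over\kappa_{s'}(S)}\ge{c\over\nu}\,.
\end{equation}

\subsection{Binomial multipliers}

On polynomials, $d/dz=\sum_{k\ge1}(-1)^{k-1}\nabla^k/k$, where $\nabla$ is the
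forward difference. The derivative of order $\sigma$ of ${z\choose l}$ is thus
a sum of terms
\begin{equation}
\pm{1\over k_1\cdots k_\sigma}{z\choose l-k_1-\cdots-k_\sigma}\,,\qquad
k_i\ge1\,,\quad k_1+\cdots+k_\sigma\le l\,.
\end{equation}
The $i$th largest of $k_1,\ldots,k_\sigma$ is at most $l/i$. This gives the
familiar fact that
\begin{equation}
\delta_l{z\choose l}\in\I_s\,,\qquad
\delta_l=\prod_{i=1}^s{\rm lcm}(1,2,\ldots,\lfloor l/i\rfloor)\,,
\end{equation}
an empty least common multiple being $1$. By Hanson's inequality
${\rm lcm}(1,\ldots,n)\le3^n$ \cite{Hn}, we have
$\log\delta_l\le l(1+\log s)\log3$.

On the analytic side,
\begin{equation}
{z\choose l}e^{zw}={1\over2\pi i}\oint_{|\xi|=1/2}
e^{z(w+\log(1+\xi))}\,{d\xi\over\xi^{l+1}}\,,
\end{equation}
and $|\log(1+\xi)|\le1$ on the contour. Hence the functions
\begin{equation}\label{columns}
g_{il}=\delta_l{z\choose l}F_i(z)\qquad(1\le i\le H,\ 0\le l<L)
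\end{equation}
satisfy
\begin{equation}\label{cost}
\|g_{il}\|_S\le e^{\beta_sl}\,\|F_i\|_{K+D_1}\,,\qquad
\beta_s=\log2+(1+\log s)\log3\,.
\end{equation}

\subsection{The lower bound}

The $N=HL$ functions (\ref{columns}) belong to $\I_{s'}$. They are linearly
independent over $\Q$, because the $F_i$ are independent over $\Q(z)$. The
radius of $S$ is less than $s'$, and $\kappa_{s'}(S)<1$ by (\ref{gain}). We
can therefore apply (\ref{basic}), with $s'$ in place of $s$ and
$L\to\infty$.

By (\ref{cost}), the sum of the logarithms of the norms is at most
$\beta_sN^2/2H+O(N)$. Together with (\ref{gain}) and (\ref{dimension}), this
gives
\begin{equation}
{c\over\nu}\le{\beta_s\over H}\le{2\beta_s\over J\nu}\,.
\end{equation}
The order $\nu$, over which we had no control, cancels, and we are left with
$J\le2\beta_s/c$.

Let us finally take $J=\lfloor2\beta_s/c\rfloor+1$. If $J\le s$, the
hypothesis of this section is impossible, so that
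\begin{equation}
\theta_s\ge\gamma(s-J+1)-3\ge\gamma s-{2\beta_s\over c}-3\,.
\end{equation}
If $J>s$, the last expression is negative and the bound is trivial. As
$\beta_s=O(\log2s)$, this completes the proof of (C).

\section{Conclusion}

We have seen that conditions of multiplicity $s$ at the integers have the same
analytic effect as simple conditions on $s^{-1}\Z$. The determinants
(\ref{heine}) turn this into arithmetic information without introducing any
denominator. This accounts for the appearance of Pisot's constant, and
determines $\theta_s$ up to a logarithmic term.

It is natural to conjecture that $\theta_s=\gamma s$ for all $s\ge2$. By (B),
a counterexample would have to solve a linear difference equation with
polynomial coefficients. For $s=1$, the function $2^z$ is such a solution. The
remaining question is whether any transcendental solution of type less than
$\gamma s$ survives when $s\ge2$.

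\appendix

\section{The transfinite diameter of a comb}

We prove (\ref{gain}). Recall that $\theta+2=\gamma s'-1$, so that $S/s'$ is
contained in the disc of radius $\gamma-1/s'$. By (\ref{kappa}),
\begin{equation}
\log{1\over\kappa_{s'}(S)}\ge-\log\left(1-{1\over\gamma s'}\right)
\ge{1\over s'}\,.
\end{equation}
This suffices when $\nu>s'/12$. From now on, we assume that
$1\le\nu\le s'/12$.

We use the following standard facts on the logarithmic energy
$I(\omega)=\int\!\!\int\log|x-y|^{-1}d\omega(x)d\omega(y)$ \cite{Ra,Lf}. A
compact set $E$ of positive capacity has an equilibrium measure $\omega$, of
mass $1$, with $I(\omega)=-\log\td(E)$. When $E$ is a closed Jordan domain
with analytic boundary, the potential of $\omega$ equals $I(\omega)$ on $E$,
and $\omega$ has a positive continuous density on the boundary. Finally, let
$\eta$ be a compactly supported signed measure of mass $0$ and finite energy,
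with potential $U$. Then $2\pi I(\eta)=\int|{\rm grad}\,U|^2$. By the
Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{schwarz}
\left(\int\varphi\,d\eta\right)^2\le{I(\eta)\over2\pi}
\int|{\rm grad}\,\varphi|^2
\end{equation}
for every smooth real function $\varphi$ with compact support.

Let $\omega$ and $\omega'$ be the equilibrium measures of $E=\exp D_\gamma$
and of its subset $\exp(S/s')$. The exponential is injective on the strip
$|\Im w|<\pi$, so that $E$ has an analytic boundary. As $\td(E)=1$, the
potential of $\omega$ vanishes on $E$, and
\begin{equation}\label{energy}
I(\omega-\omega')=I(\omega')=\log{1\over\kappa_{s'}(S)}\,.
\end{equation}
The Dirichlet integral is conformally invariant, so we may construct
$\varphi$ in the strip. There, $\omega$ becomes a measure on the circle
$|w|=\gamma$, whose density is at least an absolute constant $c_0>0$.

The set $S/s'$ is covered by the horizontal strip $|\Im w|\le2/s'$ and by at
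most $\nu$ closed vertical strips of width $4/s'$. Removing the latter from
$(-\gamma/2,\gamma/2)$ leaves at most $\nu+1$ open intervals. Their lengths
$y_a$ satisfy
\begin{equation}\label{gaps}
\sum_ay_a\ge\gamma-{4\nu\over s'}\ge{\gamma\over2}\,,\qquad
Y:=\sum_ay_a^2\ge{\gamma^2\over4(\nu+1)}\,.
\end{equation}
Let $w_a$ be the point of the upper half of the circle $|w|=\gamma$ lying
above the midpoint of the $a$th interval. The open discs $|w-w_a|<y_a/2$ are
pairwise disjoint and avoid the vertical strips. On them,
\begin{equation}
{2\over s'}\le{1\over6}<{\sqrt3-1\over2}\,\gamma<\Im w<\pi\,,
\end{equation}
so that they do not meet $S/s'$.

Fix a smooth function $\psi\ge0$, supported in $|w|<1/2$ and equal to $1$ on
$|w|\le1/4$, and set
\begin{equation}
\varphi(w)=\sum_ay_a\,\psi\left({w-w_a\over y_a}\right).
\end{equation}
The arc of the circle within distance $y_a/4$ of $w_a$ has length at least
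$y_a/2$. Thus
\begin{equation}
\int\varphi\,d\omega\ge{c_0Y\over2}\,,\qquad\int\varphi\,d\omega'=0\,,\qquad
\int|{\rm grad}\,\varphi|^2=Y\int|{\rm grad}\,\psi|^2\,.
\end{equation}
By (\ref{schwarz}), the energy (\ref{energy}) is at least a positive absolute
constant times $Y$. With (\ref{gaps}), this gives (\ref{gain}).

\end{document}
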